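\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newtheorem{des}{Design}

\newcommand{\DID}{\mathrm{DID}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hV}{\widehat{V}}

\title{Inference on Intertemporal Treatment Effects\\ in Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference on the event-study effects that de Chaisemartin and D'Haultf\oe uille defined for non-binary, non-absorbing treatments. Their confidence interval is justified with a fixed number of periods, finitely many baseline treatments, and enough controls for each of them. We propose an interval that is valid in every design under Lindeberg's condition alone. Under moment conditions, one explicit function of the design determines what can be achieved. If it vanishes, the estimator is asymptotically normal, and our interval is asymptotically exact when effects are constant. If it does not, no valid interval has a length of the order of the estimator's standard deviation. In the original framework, our interval can be made asymptotically no longer than the existing one, and exact for i.i.d.\ groups with unrestricted treatment paths.
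\end{abstract}

\section{Introduction}

We consider a panel of groups whose treatment may take many values, may rise and fall, and may affect later outcomes. For such data, \citet{dcdh}, hereafter dCDH, propose an estimator $\DID_\ell$ of the average effect $\delta_\ell$ reached $\ell$ periods into a treatment change. It compares switchers with not-yet-switchers that started from the same treatment. Their Theorem 1 states that $\DID_\ell$ is consistent and asymptotically normal, and that a confidence interval built from within-cohort variances is conservative. The interval is shown to be exact if groups are i.i.d.\ and all members of a cohort have the same treatment path.

That theorem restricts the design. The number of periods is fixed, the number of baseline treatments is bounded, and the last cohort to switch must grow in proportion to the switchers it serves. This excludes tax rates or doses with many baseline values, long panels where few groups switch at each date, and designs with far fewer controls than switchers. In such designs the interval can fail even though $\DID_\ell$ is asymptotically normal.

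We remove these restrictions, and we obtain three sets of results.

First, we construct an interval with a finite-sample coverage bound that holds in every design (Theorem \ref{thm:valid}). Cohorts may consist of one group, a comparison may have one control, and the number of periods and the horizon $\ell$ are unrestricted. So are treatment effects and serial correlation. The error in the bound vanishes under Lindeberg's condition.

Second, we find the exact condition on the design under which standard inference is possible. It takes the form $h\to0$, where $h$ is computed from the numbers of switchers and controls. Under moment conditions, $h\to 0$ is necessary and sufficient for the asymptotic normality of $\DID_\ell$. It is also necessary and sufficient for the existence of \emph{any} valid interval whose length is of the order of the standard deviation of $\DID_\ell$. Whenever it holds, our interval is asymptotically exact under constant effects (Theorem \ref{thm:iff}). We also show that $\DID_\ell$ attains the minimax mean squared error up to a factor of four in every design (Proposition \ref{prop:rate}).

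Third, we determine how conservative the interval is when effects vary (Theorem \ref{thm:length}). In the framework of dCDH, with suitable regressors, it is asymptotically no longer than theirs, and it is exact for i.i.d.\ groups without their condition on treatment paths (Corollary \ref{cor:dcdh}).

The main difficulty is to remove the unknown trends when controls are scarce. We estimate trends on other folds of the data. This can lower the variance estimate only by a negligible amount, however noisy the estimated trends are. It inflates the estimate if many baseline values have few groups each, so those baseline values are treated as clusters. A cluster may then carry much of the variance even though no single group does. We protect against this with an explicit correction, which is negligible when it is not needed.

The rest of the paper runs as follows. Section \ref{sec:setup} gives the setup and assumptions. Section \ref{sec:inference} presents the interval and the results. Section \ref{sec:practice} examines the intervals in current use. Proofs are in the Appendix.

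\subsection*{Related literature}

The closest work is dCDH and the companion note of \citet{software}. The note adds degrees-of-freedom corrections and a rule for one-group cohorts, but still assumes finitely many cohorts. For binary staggered treatments, \citet{bjs} give sufficient conditions on the weights of imputation estimators for consistency and normality. They also propose conservative variance estimators based on an auxiliary model for the effects, and our regressors play that role. \citet{csx} derive efficiency bounds with a fixed number of cohorts. \citet{yap} characterizes the quadratic variance estimators that are conservative in expectation under heterogeneous means. Our concerns are coverage in unrestricted designs and the necessity of the design condition.

Several ingredients are borrowed. The link between normality and negligible weights goes back to \citet{eicker} and \citet{huber}. Fitting nuisance parameters on other observations is the idea behind cross-fitting \citep{dml} and leave-out variance estimation \citep{kss}. Treating small strata as clusters and large strata separately is familiar in stratified experiments \citep{imai,pm,bai}, as is the use of covariates to reduce conservativeness \citep{ai,fogarty}. Our correction term rests on a comparison with Student's distribution in the spirit of \citet{mb}, and on an inequality of \citet{wallace}.

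Finally, our impossibility result uses the rare-event device of \citet{bs}. It extends to all designs a known difficulty with few treated or few control groups. Methods for that case, such as that of \citet{ct}, restrict heterogeneity in ways that we do not; see \citet{afw} for a survey.

\section{Setup, design, and assumptions}\label{sec:setup}

\subsection{Setup}

\paragraph{Treatments and outcomes.} There are $G$ groups and $T$ periods. Group $g$ receives treatments $D_g=(D_{g,1},\dots,D_{g,T})$, has potential outcomes $Y_{g,t}(d_1,\dots,d_T)$, and has observed outcomes $Y_g=(Y_{g,1},\dots,Y_{g,T})'$. All probabilities are conditional on the treatments of all groups, which form the design. Let $F_g$ be the first date at which $g$'s treatment changes, with $F_g=T+1$ if it never does. Let $S_g\in\{-1,1\}$ be the sign of that change, with $S_g=0$ if there is none. The status-quo outcome is $Y^0_{g,t}=Y_{g,t}(D_{g,1},\dots,D_{g,1})$.

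\paragraph{Comparisons.} Fix a horizon $\ell\ge1$. \emph{Stratum} $d$ is the set of groups with $D_{g,1}=d$. For $c=(d,t)$ with $\ell<t\le T$, let
\[
\cS_c=\{g:D_{g,1}=d,\ F_g=t-\ell+1\},\qquad \cC_c=\{g:D_{g,1}=d,\ F_g>t\}.
\]
We call $c$ a \emph{comparison} if both sets are nonempty, and we then write $c\in d$. Members of $\cS_c$ are its \emph{switchers} and members of $\cC_c$ its \emph{controls}. Strata without a comparison play no role and are dropped. Let $N_d$ be the number of switchers in stratum $d$, and assume that $N=\sum_dN_d\geq1$. For a comparison $c=(d,t)$, define
\[
n_c=\sum_{g\in\cS_c}S_g,\qquad m_c=\#\cC_c,\qquad w_c=\frac{n_c}{m_c},\qquad Z_{g,c}=Y_{g,t}-Y_{g,t-\ell}.
\]

\paragraph{Target parameter and estimator.} For a switcher $g$ of $(d,t)$, let $\tau_g=S_gE[Y_{g,t}-Y^0_{g,t}]$. The parameter of dCDH is $\delta_\ell=N^{-1}\sum_g\tau_g$, where the sum is over switchers. We say that effects are \emph{constant} if $\tau_g$ is the same for all switchers. Their estimator is
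\[
\DID_\ell=\frac1N\sum_gU_g,\qquad U_g=\sum_ca_{g,c}Z_{g,c},\qquad a_{g,c}=S_g\ind{g\in\cS_c}-w_c\ind{g\in\cC_c}.
\]
Their normalized parameter and estimator divide these by a known constant, so our coverage results apply to them too.

\subsection{Design}

\paragraph{Two summaries of the design.} Let
\begin{equation}\label{eq:h}
A_d=1+\sum_{c\in d}\frac{n_c^2}{m_c^2},\qquad B_d=N_d+\sum_{c\in d}\frac{n_c^2}{m_c},\qquad B=\sum_dB_d,\qquad h=\frac{\max_dA_d}{B}.
\end{equation}
$B$ is the sum of all the squared weights $a_{g,c}^2$, and $A_d\le B_d$ bounds the contribution of any one group of stratum $d$. Limits are taken along a sequence of panels whose index is left implicit. The design, $G$, $T$, $\ell$ and the law of the outcomes may all change along it.

\paragraph{The framework of dCDH.} There, $T$ and $\ell$ are fixed, groups are added one at a time, and $N\to\infty$. Their Assumption 5, read along the realized treatments, requires that the number of strata be bounded. It also implies that in each stratum with $N_d\to\infty$, the number of groups with the largest $F_g$ is at least a fixed fraction of $N_d$. Then the $w_c$ are bounded, $B\asymp N$ and $h\asymp1/N$.

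\paragraph{Designs beyond that framework.} In the next examples, $\ell=1$ and all switches are upward.

\begin{des}[Many baseline treatments]\label{des:pairs}
$T=2$, and there are $K$ strata, each with one switcher and one control. Then $h=1/K$.
\end{des}
\begin{des}[One switcher per period]\label{des:rollout}
There is one stratum, $G=T$, and $F_g=g+1$. Then $h\le3/N$.
\end{des}
\begin{des}[Few controls]\label{des:few}
$T=2$, and there is one stratum with $N$ switchers and $m$ controls. Then $h\asymp1/\min(N,m)$.
\end{des}
\begin{des}[One thin stratum]\label{des:thin}
$T=2$. One stratum has $n$ switchers and $n$ controls. Another has $k\le n$ switchers and one control. Then $B=2n+k+k^2$ and $h=(1+k^2)/B$.
\end{des}

\subsection{Assumptions}

\paragraph{Maintained assumptions.} The following conditions correspond to Assumptions 1, 2 and 4 of dCDH. They are in force throughout.

\begin{hyp}[No anticipation]\label{a:na}
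$Y_{g,t}(d_1,\dots,d_T)$ does not depend on $d_{t+1},\dots,d_T$.
\end{hyp}
\begin{hyp}[Parallel trends]\label{a:pt}
For all $t\ge2$, $E[Y^0_{g,t}-Y^0_{g,t-1}]$ is the same for all groups of a stratum.
\end{hyp}
\begin{hyp}[Independent groups]\label{a:ind}
The vectors $Y_g$ are independent and square integrable.
\end{hyp}

By Assumptions \ref{a:na} and \ref{a:pt}, there are numbers $\gamma_c$ such that
\begin{equation}\label{eq:means}
E[Z_{g,c}]=\gamma_c\ \text{ for }g\in\cC_c,\qquad E[Z_{g,c}]=\gamma_c+S_g\tau_g\ \text{ for }g\in\cS_c.
\end{equation}
Since $\sum_ga_{g,c}=0$, $\DID_\ell$ is unbiased. Let $\eps_g=U_g-E[U_g]$, $\sigma_g^2=E[\eps_g^2]$ and $V=\sum_g\sigma_g^2$. Then $\Var(\DID_\ell)=V/N^2$. We assume that $V>0$, and we set
\[
\psi(x)=\min(x^2,|x|^3),\qquad L=\sum_gE\big[\psi(\eps_g/\sqrt V)\big],\qquad \eta=\max_g\sigma^2_g/V.
\]
The condition $L\to0$ is equivalent to Lindeberg's condition. By the Lindeberg--Feller theorem, it holds if and only if $\eta\to0$ and the standardized estimator converges to $\mathcal N(0,1)$.

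\paragraph{Regular sequences.} The next condition is not needed for validity. We use it to translate properties of the outcomes' law into properties of the design. Write $\|X\|_p=(E|X|^p)^{1/p}$.

\begin{hyp}[Regularity]\label{a:reg}
There are $p\in(2,3]$ and $M<\infty$, fixed along the sequence, such that for every $g$ the eigenvalues of $\Var(Y_g)$ are at least $1/M$, and for all real numbers $(u_t)$,
\[
\Big\|\sum_{t>\ell}u_t\big(Y_{g,t}-Y_{g,t-\ell}-E[Y_{g,t}-Y_{g,t-\ell}]\big)\Big\|_p^2\le M\sum_{t>\ell} u_t^2.
\]
\end{hyp}

A sequence of laws satisfying Assumptions \ref{a:na}--\ref{a:reg} is called \emph{regular}. With $T$ fixed, Assumption \ref{a:reg} follows from Assumption 6 of dCDH, which imposes the same eigenvalue condition and bounds a moment of $Y_{g,t}$ of order greater than two. With $T$ unbounded, it allows for stationary Gaussian shocks whose spectral densities are bounded above and away from zero. If $\ell$ is bounded, it also allows for random walks with such increments.

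\section{Estimation and inference}\label{sec:inference}

\subsection{Precision of the estimator}

\begin{prop}\label{prop:rate}
\begin{enumerate}
\item In any design, consider the laws such that $\Var(\sum_tu_t(Y_{g,t}-Y_{g,t-\ell}))\le4\sum_tu_t^2$ for all $g$ and $(u_t)$. Over these laws, the maximal mean squared error of $\DID_\ell$ is at most $4B/N^2$. That of any estimator of $\delta_\ell$ is at least $B/N^2$.
\item If $B/N^2\to0$, then $\DID_\ell$ is consistent along every regular sequence. Otherwise, no estimator is. Moreover, $B/N^2\le4h$.
\end{enumerate}
\end{prop}

Thus $\sqrt B/N$ is the best possible rate, and $\DID_\ell$ attains it in every design.

\subsection{The confidence interval}

Fix $\alpha\in(0,1/2)$, and let $z$ be the $1-\alpha/2$ quantile of the standard normal distribution function $\Phi$. Choose for each switcher a vector of regressors $x_g\in\mathbb R^J$, which depends only on the design and includes a constant. The default is $x_g=1$. Other regressors can absorb treatment-effect heterogeneity.

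\paragraph{Units and folds.} In each comparison $c\in d$ with $m_c^2\le N_d$, match upward switchers with downward switchers one to one, until one kind is exhausted. A \emph{unit} is a matched pair or an unmatched group. If all switches have the same sign, units are just groups.

In each stratum, list the units by decreasing $F_g$, breaking ties by label. The first unit is a single group. It is not a switcher, and it is a control in every comparison of the stratum. Put it in fold 0, and put the following units alternately in folds 1 and 2.

\paragraph{Residuals.} Let $\widehat\gamma_c^{(k)}$ be the average of $Z_{g,c}$ over the controls of $c$ that are outside fold $k$. There are no such controls only if $k=0$ and $m_c=1$. In that case, average instead over the $|n_c|$ unmatched switchers of $c$, and set $\widehat\gamma^{(0)}_c=0$ if $n_c=0$. For a unit $i$ in fold $k$, and for a stratum $d$, let
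\[
e_i=\sum_{g\in i}U_g-\sum_ca_{i,c}\widehat\gamma^{(k)}_c,\quad\text{where } a_{i,c}=\sum_{g\in i}a_{g,c},\qquad\qquad e_d=\sum_{g\in d}U_g.
\]
For $i$ in fold 1 or 2, let $\Gamma_i$ be the set of switchers in $i$. For $i$ in fold 0, let $\Gamma_i$ be the set of unmatched switchers in the comparisons of its stratum that have $m_c=1$. Let $\Gamma_d$ be the set of all switchers of stratum $d$. By \eqref{eq:means}, whether $b$ is a unit or a stratum,
\begin{equation}\label{eq:Ee}
E[e_b]=\sum_{g\in\Gamma_b}\tau_g.
\end{equation}
Accordingly, let $x_b=\sum_{g\in\Gamma_b}x_g$.

\paragraph{Variance estimator.} For a collection $\mathcal B$ of units or of strata, let
\[
\RSS(\mathcal B)=\min_{\theta\in\mathbb R^J}\sum_{b\in\mathcal B}(e_b-x_b'\theta)^2.
\]
For a set $\cE$ of strata, let $R(\cE)$ be the sum, over $k=0,1,2$, of the $\RSS$ of the units that lie in fold $k$ and in a stratum of $\cE$. Given a nonrandom set $\cP$ of \emph{pooled} strata, with complement $\cP^c$, define
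\begin{equation}\label{eq:Vhat}
\hV(\cP)=R(\cP^c)+\RSS(\cP)+\kappa\max_{d\in\cP}R(\{d\}),\qquad\kappa=J+2+\frac{1+z^2}{2},
\end{equation}
where empty sums and maxima are zero. The last term is the correction for large clusters. The interval is
\[
\CI(\cP)=\Big[\DID_\ell\pm\frac zN\,\hV(\cP)^{1/2}\Big].
\]
Our default choice of pooled strata involves no tuning parameter:
\[
\cP^*=\{d:\ B_d/B\le A_d/B_d\}.
\]
A stratum is pooled when its share of the total weight is no larger than the share that one group may have within it. We write $\hV^*=\hV(\cP^*)$ and $\CI^*=\CI(\cP^*)$.

\subsection{Validity in every design}

\begin{thm}\label{thm:valid}
There is a constant $C$, depending only on $\alpha$, with the following property. For every design, every law satisfying Assumptions \ref{a:na}--\ref{a:ind} with $V>0$, and every choice of regressors:
\begin{enumerate}
\item for every $\cP$, $\ \Pr[\delta_\ell\in\CI(\cP)]\ge1-\alpha-CJ^{1/2}L^{1/6}$;
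\item $\Pr[\delta_\ell\in\CI(\emptyset)]\ge1-\alpha-C\big(L+\sqrt{J\eta}\big)$.
\end{enumerate}
\end{thm}

With $J$ bounded, $\CI^*$ is therefore asymptotically valid whenever Lindeberg's condition holds. No restriction is placed on the design, the effects, or the covariance matrices. Along regular sequences with $p=3$, the error in Point 2 is $O(\sqrt{Jh})$. In the framework of dCDH with bounded $J$, this is the usual Berry--Esseen order $N^{-1/2}$. We do not claim that the exponent $1/6$ in Point 1 is sharp.

\subsection{Length of the interval}

Let $H$ be the value that $\hV^*$ takes when each outcome is replaced by its expectation. By \eqref{eq:Ee}, $H$ depends on the law only through the $\tau_g$. It is zero if $\tau_g=x_g'\theta$ for some $\theta$, and in particular if effects are constant.

\begin{thm}\label{thm:length}
Along any regular sequence with $h\to0$ and $J=O(\log(1/h))$,
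\[
\frac{\hV^*}{V+H}\stackrel{P}{\longrightarrow}1,\qquad \Pr[\delta_\ell\in\CI^*]=2\Phi\big(z\sqrt{1+H/V}\big)-1+o(1).
\]
In particular, $\CI^*$ is asymptotically exact if and only if $H/V\to0$.
\end{thm}

\paragraph{Comparison with the interval of dCDH.} A \emph{cohort} is a set of groups with the same $(D_{g,1},F_g,S_g)$. The interval of dCDH replaces $\hV^*$ by $\hV^{\rm coh}=\sum_g(U_g-\overline U_g)^2$, where $\overline U_g$ is the mean of the $U_{g'}$ in $g$'s cohort. Let $(\mathcal Q_j)_{j\geq 1}$ be nested finite partitions of $\mathbb R^T$ that generate the Borel sets.

\begin{cor}\label{cor:dcdh}
In the framework of dCDH and under their Assumption 6, suppose that the regressors span the cohort indicators and that $J=O(\log N)$.
\begin{enumerate}
\item $\hV^*\le(1+o_P(1))\hV^{\rm coh}$.
\item Suppose also that the $(D_g,Y_g)$ are i.i.d., and that the regressors span the indicators $\ind{D_g\in Q}$, $Q\in\mathcal Q_j$, where $j\to\infty$. Then, for almost every sequence of treatments, $\hV^*/V\stackrel{P}{\to}1$ and $\Pr[\delta_\ell\in\CI^*]\to1-\alpha$.
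\end{enumerate}
\end{cor}

Point 2 drops the condition of dCDH that $D_g$ be a function of the cohort. It covers continuous doses, and it does not require effects to be smooth in the treatment path.

\paragraph{The cost of pooling.} Pooling is what delivers exactness when there are many small strata. However, $H$ may be much larger than $V$ if effects differ across pooled strata of substantial size. The next result offers a safeguard.

\begin{prop}\label{prop:min}
Along any regular sequence, $E[\hV(\emptyset)]\le C(1+\ell\max_g\tau_g^2)V$, where $C$ depends only on $M$. Under the conditions of Theorem \ref{thm:length}, the shorter of $\CI^*$ and $\CI(\emptyset)$ is asymptotically valid.
\end{prop}

Under those conditions, the shorter interval is exact when effects are constant. It has the minimax order of length $\sqrt B/N$ whenever $\ell$ and the effects are bounded.

\subsection{A necessary and sufficient condition on the design}

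Call a sequence of intervals \emph{valid} if $\liminf\Pr[\delta_\ell\in\CI]\ge1-\alpha$ along every regular sequence of laws.

\begin{thm}\label{thm:iff}
For any sequence of designs and horizons, the following are equivalent.
\begin{enumerate}
\item[(a)] $h\to0$.
\item[(b)] Along every regular sequence, $N(\DID_\ell-\delta_\ell)/\sqrt V\stackrel{d}{\to}\mathcal N(0,1)$.
\item[(c)] With $x_g=1$, $\CI^*$ is valid. Along every regular sequence with constant effects, $\hV^*/V\stackrel{P}{\to}1$ and the coverage of $\CI^*$ tends to $1-\alpha$.
\item[(d)] There is a valid sequence of intervals, constructed from the data in any way, whose length is $O_P(\sqrt V/N)$ along every regular sequence with constant effects.
\end{enumerate}
\end{thm}

The condition $h\to0$ thus replaces Assumption 5 of dCDH, and it cannot be weakened by changing the estimator or the critical value. When $T$ is fixed, the laws used to prove necessity satisfy their Assumption 6. The order of length in (d) is the critical one: by Chebyshev's inequality, any diverging multiple of $\sqrt B/N$ is a valid half-length in every design.

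\section{Current practice}\label{sec:practice}

\paragraph{Within-cohort variances.} In Designs \ref{des:pairs} and \ref{des:rollout}, every cohort has one group, so $\hV^{\rm coh}=0$. With continuously distributed outcomes, the interval of dCDH then has coverage zero. Yet $h\to0$ in both designs, so $\CI^*$ is valid, and exact under constant effects.

\paragraph{Corrections for small cohorts.} The variance estimator documented by \citet{software} handles a lone control by centring it at the mean of that control and its switchers, with a degrees-of-freedom factor. Outside the finite-cohort setting that the note assumes, this estimator need not be conservative.

To see this, let $T=2$, and take $K$ identically distributed strata, each with two switchers on the same path and one control. Let effects be zero. Let the outcome changes be Gaussian, with variance 1 for the switchers ($Z_1$ and $Z_2$) and 4 for the control ($Z_0$). Each stratum contributes $18$ to $V$. Its contribution to the estimate of $V$ is
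\[
(Z_1-Z_2)^2+\frac83\Big(Z_0-\frac{Z_1+Z_2}2\Big)^2,
\]
which has mean $14$. The coverage of the nominal 95\% interval therefore tends to $2\Phi(1.96\sqrt{7/9})-1\approx0.916$. Here $h=5/(6K)$, so the coverage of $\CI^*$ tends to $0.95$.

\paragraph{Counting switchers and controls.} In Design \ref{des:few}, Theorem \ref{thm:iff} gives the familiar condition $\min(N,m)\to\infty$. With several strata, total counts are not enough. In Design \ref{des:thin} with $n\to\infty$, consistent estimation is possible if and only if $k=o(n)$. Standard inference is possible if and only if $k=o(\sqrt n)$. We therefore recommend reporting $h$ alongside $\DID_\ell$.

\appendix
\section{Proofs}

The letter $C$ denotes constants that may change from line to line. They depend only on $\alpha$, and also on $(p,M)$ where Assumption \ref{a:reg} is used, unless stated otherwise. For a unit or stratum $b$, let $\eps_b=\sum_{g\in b}\eps_g$. Let $V_d=E[\eps_d^2]$, and let $\pi_i=e_i-E[e_i]-\eps_i$ be the error due to estimated trends. We write $i\in\cE$ when unit $i$ lies in a stratum of $\cE$. Define $\lambda_g\in\mathbb R^T$ by $U_g=\lambda_g'Y_g$.

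We use one elementary bound repeatedly. If the $\xi_j$ are independent and centred, and $L_0=\sum_jE\psi(\xi_j)$, then
\begin{equation}\label{eq:lln}
E\Big|\sum_j(\xi_j^2-E\xi_j^2)\Big|\le\sqrt{L_0}+2L_0 .
\end{equation}
Indeed, $\sum_j\xi_j^2\ind{|\xi_j|\le1}$ has variance at most $L_0$, and $\sum_j\xi_j^2\ind{|\xi_j|>1}$ has mean at most $L_0$.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:weights}
In every design, $B\le\sum_g\|\lambda_g\|^2\le4B$. Along a regular sequence,
\begin{equation}\label{eq:MZ}
\Big\|\sum_d\sum_{g\in d}\sum_{c\in d}u_{g,c}(Z_{g,c}-EZ_{g,c})\Big\|_p^2\le C\sum_{g,c}u_{g,c}^2
\end{equation}
for all real numbers $(u_{g,c})$. Moreover, $B/M\le V\le MB$, $\eta\le Ch$ and $L\le Ch^{(p-2)/2}$.
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{eq:asum}
\sum_{g\in d}\sum_ca_{g,c}^2=B_d,\qquad\sum_ca_{g,c}^2\le A_d\quad\text{for }g\in d.
\end{equation}
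Taking $\ell$-period differences is a linear map of norm at most 2, so $\sum_g\|\lambda_g\|^2\le4B$.

For the lower bound, fix a comparison $c=(d,t)$. If $g\in d$ and $F_g\le t$, then $Y_{g,t}$ enters $U_g$ only when $g\in\cS_c$, and then $\lambda_{g,t}=S_g$. Also, $\sum_{g\in d}\lambda_{g,t}=0$, because $\sum_ga_{g,c'}=0$ for all $c'$. Hence $\sum_{g\in\cC_c}\lambda_{g,t}=-n_c$. The Cauchy--Schwarz inequality gives $\sum_{g\in d}\lambda_{g,t}^2\ge\#\cS_c+n_c^2/m_c$. Summing over $c$ yields the bound.

For independent centred variables and $p\in[2,3]$, the Marcinkiewicz--Zygmund and Minkowski inequalities give $\|\sum_jX_j\|_p^2\le C\sum_j\|X_j\|_p^2$. Together with Assumption \ref{a:reg}, this proves \eqref{eq:MZ}. The same assumption gives $\|\lambda_g\|^2/M\le\sigma_g^2\le\|\eps_g\|_p^2\le M\sum_ca_{g,c}^2$. The remaining claims follow from \eqref{eq:asum} and $\psi(x)\le|x|^p$.
\end{proof}

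\begin{lem}\label{lem:arrays}
Let $\mathcal G$ be a set of switchers and $\mathcal H$ a set of comparisons. For each comparison $c=(d,t)$, set $\mu_{g,t}=S_g$ if $g\in\mathcal G\cap\cS_c$, and $\mu_{g,t}=-w_c$ if $g\in\cC_c$ and $c\in\mathcal H$. Set all other $\mu_{g,t}$ to zero. For any real $s$, any outcomes with $E[Y_g]=s\mu_g$ can be generated by potential outcomes satisfying Assumptions \ref{a:na} and \ref{a:pt}, with
\[
N\delta_\ell=s\Big(\#\mathcal G+\sum_{c\in\mathcal H}n_c^2/m_c\Big).
\]
\end{lem}

\begin{proof}
Let $\phi_{d,t}=-sw_{(d,t)}$ if $(d,t)\in\mathcal H$, and $\phi_{d,t}=0$ otherwise. For $g\in d$, let $Y_{g,t}(d_1,\dots,d_T)$ equal $Y_{g,t}$ if $(d_1,\dots,d_t)$ is $g$'s actual path up to $t$, and $\phi_{d,t}$ otherwise. Then $E[Y^0_{g,t}]=\phi_{d,t}$ for all $g\in d$ and all $t$, so both assumptions hold. For $g\in\cS_c$, we have $\tau_g=s\ind{g\in\mathcal G}+sS_gw_c\ind{c\in\mathcal H}$. Summing over switchers gives the result.
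\end{proof}

\begin{lem}\label{lem:lower}
Suppose that $V=1$. For every set $\cE$ of strata, there is a random variable $\Delta\ge0$ with
\[
R(\cE)\ge\sum_{i\in\cE}\eps_i^2-\Delta,\qquad E[\Delta]\le12J\eta.
\]
Moreover, $\sum_iE\psi(\eps_i)\le8L$ and $E\big|\sum_{i\in\cE}\eps_i^2-\sum_{d\in\cE}V_d\big|\le C\sqrt L$.
\end{lem}

\begin{proof}
Fix a fold, and stack its units that lie in $\cE$. The vector of residuals is $e=\eps+\beta$, where $\beta=E[e]+\pi$ depends only on outcomes outside the fold. Thus $\beta$ is independent of $\eps$. Let $P$ be the orthogonal projection on the span of $\beta$ and the $J$ regressors. The $\RSS$ of the fold is at least
\[
\|(I-P)e\|^2=\|\eps\|^2-\|P\eps\|^2.
\]
The coordinates of $\eps$ are independent and centred, with variances at most $2\eta$. Hence $E[\|P\eps\|^2\mid\beta]\le2(J+1)\eta\le4J\eta$. Summing over the three folds proves the first claim. The others follow from $\psi(x+y)\le8\psi(x)+8\psi(y)$, from \eqref{eq:lln}, and from $L\le1$.
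\end{proof}

\begin{lem}\label{lem:pi}
Along a regular sequence, $\sum_{i\in d}\|\pi_i\|_p^2\le C\sqrt{A_dB_d}$ for every stratum $d$.
\end{lem}

\begin{proof}
We first check that $\widehat\gamma^{(k)}_c$ averages at least $m_c/4$ groups whenever it enters a residual with a nonzero coefficient. The set $\cC_c$ consists of the first $j$ units of the stratum's list, for some $j\ge m_c/2$. At most $j/2$ of them lie in fold 1, and at most $j/2$ in fold 2. This settles $k=1,2$. For $k=0$, the average has $m_c-1\ge m_c/2$ terms if $m_c\ge2$, and $|n_c|\ge1$ terms if $m_c=1$ and $n_c\ne0$.

By \eqref{eq:MZ}, it follows that $\|\pi_i\|_p^2\le C\sum_ca_{i,c}^2/m_c$. Let $u_c$ be the number of unmatched switchers of $c$. A pair of switchers of $c$ has $a_{i,c}=0$, and units have at most two members. So $\sum_ia_{i,c}^2\le u_c+2m_cw_c^2$, and
\[
\sum_{i\in d}\|\pi_i\|_p^2\le C\sum_{c\in d}\Big(\frac{u_c}{m_c}+w_c^2\Big).
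\]
Comparisons with $m_c^2>N_d$ contribute at most $\sqrt{N_d}$ to $\sum_cu_c/m_c$. In the others, $u_c=|n_c|$. As the stratum has at most $N_d$ comparisons, these contribute at most $\sum_{c\in d}|w_c|\le\sqrt{N_dA_d}$. Finally, $\sum_{c\in d}w_c^2\le A_d$, $N_d\le B_d$ and $1\le A_d\le B_d$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $X,X_1,\dots,X_r$ be independent standard normal variables. Let $Q=q+\sum_j\omega_jX_j^2$, with $q\ge0$ and $0\le\omega_j\le\rho$. If $E[Q]\ge1+(1+z^2)\rho/2$, then $\Pr[X^2>z^2Q]\le\alpha$.
\end{lem}

\begin{proof}
The case $\rho=0$ is immediate. Otherwise, let $\nu=1/\rho+(1+z^2)/2$, and let $\chi^2_\nu$ be a chi-square variable with $\nu$ degrees of freedom, independent of $X$. For $u\ge0$, concavity of the logarithm gives $\log(1+2u\omega_j)\ge(\omega_j/\rho)\log(1+2u\rho)$ and $2uq\ge(q/\rho)\log(1+2u\rho)$. Therefore
\[
E[e^{-uQ}]\le(1+2u\rho)^{-E[Q]/(2\rho)}\le(1+2u\rho)^{-\nu/2}=E[e^{-u\rho\chi^2_\nu}].
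\]
The formula of \citet{craig} states that $\Pr[X^2>x]=\frac2\pi\int_0^{\pi/2}e^{-x/(2\sin^2\vartheta)}\,d\vartheta$ for $x\ge0$. Hence $\Pr[X^2>z^2Q]\le\Pr[X^2>z^2\rho\chi^2_\nu]$.

The next step is an inequality of \citet{wallace}, whose short proof we include. Let $W=\log(1+X^2/\chi^2_\nu)$. As $e^{-W}$ has the Beta$(\nu/2,1/2)$ distribution, the density of $W$ is proportional to $e^{-(\nu-1/2)w/2}(2\sinh(w/2))^{-1/2}$. Its ratio to the density of $X^2/(\nu-1/2)$ is proportional to $(w/\sinh(w/2))^{1/2}$, which is decreasing. So $(\nu-1/2)W$ is stochastically smaller than $X^2$, and
\[
\Pr[X^2>z^2\rho\chi^2_\nu]\le\Pr\big[X^2>(\nu-1/2)\log(1+z^2\rho)\big].
\]
Finally, $\nu-1/2=1/\rho+z^2/2$, and $\log(1+x)\ge x/(1+x/2)$ for $x\ge0$. The last threshold is therefore at least $z^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}

The upper bound in Point 1 follows from \eqref{eq:asum}. For the lower bound, take $\mu$ from Lemma \ref{lem:arrays}, with all switchers and all comparisons, so that $\sum_g\|\mu_g\|^2=B$. Let the $Y_g\sim\mathcal N(s\mu_g/\sqrt B,I_T)$ be independent, with $s\in\mathbb R$. These laws belong to the class, and $\delta_\ell=s\sqrt B/N$. The statistic $\sum_g\mu_g'Y_g/\sqrt B\sim\mathcal N(s,1)$ is sufficient for $s$, and the minimax risk for a normal mean is 1. This proves Point 1.

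If $B/N^2\to0$, consistency follows from $V\le MB$. For the converse, the laws with $s=0$ and $s=1$ form regular sequences. Their total variation distance is a constant smaller than 1, and their values of $\delta_\ell$ differ by $\sqrt B/N$. So no estimator is consistent along both unless $B/N^2\to0$. Finally,
\[
B_d=N_d+\sum_{c\in d}|n_c||w_c|\le2N_d\sqrt{A_d}\le2N_d\sqrt{hB}.
\]
Summing over $d$ gives $B/N^2\le4h$. \qed

\subsection{Proof of Theorem \ref{thm:valid}}

Rescale the outcomes so that $V=1$, and let $S=\sum_g\eps_g=N(\DID_\ell-\delta_\ell)$. Splitting $\sigma_g^2$ according to whether $|\eps_g|\le1$, and using Jensen's inequality and $\sigma_g\le1$, we get $\sigma_g^3\le\sqrt2E\psi(\eps_g)$. Hence
\begin{equation}\label{eq:sig3}
\sum_g\sigma_g^3\le\sqrt2L,\qquad\eta\le2L^{2/3}.
\end{equation}

\paragraph{Point 1.} Let $s=(J^3L)^{1/6}$. We may assume that $s\le1$.

\emph{Step 1: a lower bound on the variance estimator.} Let $v=(V_d)_{d\in\cP}$ and $\rho=\max_{d\in\cP}V_d$. In $\mathbb R^{\cP}$, let $\Pi$ be the orthogonal projection on the orthogonal complement of the span of $v$, $(E[e_d])_{d\in\cP}$ and the $J$ regressors. This projection is nonrandom, and its corank is at most $J+2$. With $y=\Pi(\eps_d)_{d\in\cP}$, we have $\RSS(\cP)\ge\|y\|^2$.

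Apply Lemma \ref{lem:lower} to $\cP^c$, and to a pooled stratum with $V_d=\rho$ if there is one. We obtain
\[
\hV(\cP)\ge q+\|y\|^2-\Delta,\qquad q=1-\sum_{d\in\cP}V_d+\kappa\rho,
\]
for some $\Delta\ge0$. By \eqref{eq:sig3}, $E[\Delta]\le C\kappa(\sqrt L+J\eta)\le C(J\sqrt L+J^2L^{2/3})\le Cs^3$. Thus $\Pr[\Delta>s^2]\le Cs$.

\emph{Step 2: the Gaussian case.} Let $\eps_g^*\sim\mathcal N(0,\sigma_g^2)$ be independent of each other and of the data. Define $S^*$ and $y^*$ from them as $S$ and $y$ are defined from the $\eps_g$. The covariance of $y^*$ and $S^*$ is $\Pi v=0$, so they are independent. The covariance matrix of $y^*$ is $\Pi\,\mathrm{diag}(v)\,\Pi$. Its eigenvalues lie in $[0,\rho]$, and its trace is at least $\sum_{d\in\cP}V_d-(J+2)\rho$. By the choice of $\kappa$, the variable $Q^*=q+\|y^*\|^2$ has mean at least $1+(1+z^2)\rho/2$. Lemma \ref{lem:gauss} and symmetry give
\begin{equation}\label{eq:gausscase}
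\Pr\big[S^*>z\sqrt{Q^*}\big]\le\alpha/2.
\end{equation}

\emph{Step 3: Lindeberg replacement.} Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,-2z-1]$ and 1 on $[-2z,\infty)$. Regard
\[
f=\chi\Big(\frac{S-z\sqrt{s^2+q+\|y\|^2}}{s}\Big)
\]
as a function of $(\eps_g)_g$. If $\Delta\le s^2$, then $\hV(\cP)^{1/2}\ge(s^2+q+\|y\|^2)^{1/2}-2s$. So $f=1$ on the event $\{\Delta\le s^2,\ S>z\hV(\cP)^{1/2}\}$.

We have $y=\sum_g\eps_gb_g$ for nonrandom vectors with $\|b_g\|\le1$. Along any direction of norm at most 1, the $j$th derivative of $y\mapsto(s^2+q+\|y\|^2)^{1/2}$ is bounded by $Cs^{1-j}$, for $j=1,2,3$. Hence $|\partial^jf/\partial\eps_g^j|\le Cs^{-j}$ everywhere. The remainder in the second-order Taylor expansion of $f$ in $\eps_g$ around 0 is then at most $Cs^{-3}\psi(\eps_g)$.

Replace the $\eps_g$ by the $\eps_g^*$ one at a time. The first two moments match, so by \eqref{eq:sig3},
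\[
|E[f]-E[f^*]|\le Cs^{-3}\sum_g\big(E\psi(\eps_g)+\sigma_g^3\big)\le Cs^{-3}L\le Cs,
\]
where $f^*$ is $f$ evaluated at $(\eps^*_g)_g$. Since $S^*$ is standard normal and independent of $Q^*$, \eqref{eq:gausscase} yields
\[
E[f^*]\le\Pr\big[S^*>z\sqrt{Q^*}-(2z+1)s\big]\le\alpha/2+Cs.
\]
Therefore $\Pr[S>z\hV(\cP)^{1/2}]\le\alpha/2+Cs$. The same argument applies to $-S$, which proves Point 1.

\paragraph{Point 2.} We use the Berry--Esseen theorem for self-normalized sums \citep{bbg,shao}. It states that if the $\xi_j$ are independent and centred with $\sum_jE\xi_j^2=1$, then
\[
\sup_x\Big|\Pr\Big[\sum_j\xi_j\Big/\Big(\sum_j\xi_j^2\Big)^{1/2}\le x\Big]-\Phi(x)\Big|\le C_0\sum_jE\psi(\xi_j),
\]
where $C_0$ is an absolute constant and $0/0=0$.

Let $Q=\sum_i\eps_i^2$ and $s=\sqrt{J\eta}$. We may assume that $s\le1/4$ and $8L\le1/4$. The variable $\sum_i\eps_i^2\ind{|\eps_i|\le1}$ has mean at least $1-8L$ and variance at most $8L$. So $\Pr[Q<1/2]\le CL$. By Lemma \ref{lem:lower}, $\hV(\emptyset)\ge Q-\Delta$ with $\Pr[\Delta>s]\le12s$. Outside these two events, $\hV(\emptyset)\ge(1-2s)Q>0$. The non-coverage probability is therefore at most
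\[
2\big(1-\Phi(z\sqrt{1-2s})\big)+C(L+s)\le\alpha+C(L+s).\qed
\]

\subsection{Proof of Theorem \ref{thm:length}}

Recall that $V\asymp B$. The definition of $\cP^*$ gives
\begin{equation}\label{eq:rule}
B_d\le\sqrt h\,B\quad\text{for }d\in\cP^*,\qquad\sqrt{A_dB_d}\le h^{1/4}B_d\quad\text{for }d\notin\cP^*.
\end{equation}
The first bound follows from $B_d^2\le A_dB\le hB^2$. The second follows from $(A_d/B_d)^2<A_d/B\le h$.

\emph{The first two terms of \eqref{eq:Vhat}.} Call \emph{blocks} the pooled strata and the units of the other strata. The two terms sum to $\|\Pi(\bar e+\eps+\pi)\|^2$. Here the vectors are indexed by blocks, $\bar e=E[e]$, $\pi$ is zero on pooled strata, and $\Pi$ is a nonrandom orthogonal projection of corank at most $4J$. The $\eps_b$ are independent. By \eqref{eq:MZ}, \eqref{eq:asum} and \eqref{eq:rule},
\[
\max_b\|\eps_b\|_p^2\le C\sqrt h\,B,\qquad\sum_b\|\eps_b\|_p^2\le CB.
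\]
Hence $\sum_bE|\eps_b|^p=o(V^{p/2})$, and \eqref{eq:lln} gives $\|\eps\|^2/V\stackrel{P}{\to}1$. Moreover,
\[
E\|(I-\Pi)\eps\|^2\le CJ\sqrt h\,B=o(V),\qquad\Var(\bar e'\Pi\eps)\le C\sqrt h\,B\|\Pi\bar e\|^2.
\]
It follows that
\begin{equation}\label{eq:pyth}
\|\Pi(\bar e+\eps)\|^2=(V+\|\Pi\bar e\|^2)(1+o_P(1)).
\end{equation}
By Lemma \ref{lem:pi} and \eqref{eq:rule}, $E\|\pi\|^2\le Ch^{1/4}B=o(V)$. So \eqref{eq:pyth} also holds with $\bar e+\eps+\pi$ on its left side.

\emph{The last term of \eqref{eq:Vhat}.} Write it as $\Lambda(Y)^2$, where $Y$ stacks all outcomes. The map $\Lambda$ is a seminorm, so $|\Lambda(Y)-\Lambda(EY)|\le\Lambda(Y-EY)$. Evaluated at $Y-EY$, $R(\{d\})$ is at most $\sum_{i\in d}(\eps_i+\pi_i)^2$. By Lemmas \ref{lem:weights} and \ref{lem:pi}, the $L^{p/2}$ norm of this sum is at most $CB_d$. Thus
\[
E[\Lambda(Y-EY)^p]\le C\kappa^{p/2}\sum_{d\in\cP^*}B_d^{p/2}\le C\kappa^{p/2}h^{(p-2)/4}B^{p/2}=o(V^{p/2}).
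\]
Therefore $\Lambda(Y)^2=\Lambda(EY)^2+o_P(V+\Lambda(EY)^2)$.

Since $H=\|\Pi\bar e\|^2+\Lambda(EY)^2$, the first claim follows. By Lemma \ref{lem:weights}, $L\to0$, so the standardized estimator converges to $\mathcal N(0,1)$. The coverage formula follows from Slutsky's lemma, applied along subsequences on which $H/V$ converges in $[0,\infty]$. \qed

\subsection{Proof of Corollary \ref{cor:dcdh}}

In this proof, constants may depend on the sequence. We have $V\asymp B\asymp N$ and $h\asymp1/N$, so Theorem \ref{thm:length} applies. The $\tau_g$ are bounded, by \eqref{eq:means} and the moment assumption.

\paragraph{Point 1.} For a switcher, let $r_g$ be $\tau_g$ minus its cohort mean. For other groups, let $r_g=0$. The weights $a_{g,c}$ are constant within cohorts, so demeaning $E[U_g]$ by cohort leaves $r_g$. The number of cohorts is bounded. The argument that led to \eqref{eq:pyth}, with groups as blocks, therefore gives
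\[
\hV^{\rm coh}=\Big(V+\sum_gr_g^2\Big)(1+o_P(1)).
\]
To bound $H$, use in every regression the coefficient that fits the cohort means of $\tau_g$. In a stratum with $N_d\to\infty$, eventually $m_c^2>N_d$ for all $c\in d$. There are then no pairs, and $\Gamma_i$ is empty in fold 0. Strata with bounded $N_d$ contribute $O(1)$ to each regression. Each pooled stratum has $\sum_{g\in d}r_g=0$. By \eqref{eq:rule}, the last term of \eqref{eq:Vhat} contributes $O(\kappa\sqrt h\,B)=o(N)$. Hence $H\le\sum_gr_g^2+o(N)$, and Theorem \ref{thm:length} concludes.

\paragraph{Point 2.} Almost surely, a baseline treatment shared by two groups is an atom of the law of $D_{g,1}$. Almost surely too, every value of $F_g$ observed together with such an atom has positive joint probability with it. By the strong law, each of the finitely many strata then has $N_d\asymp G$, and $m_c\asymp G$ for all $c\in d$. So eventually there are no pairs, no comparisons with $m_c=1$, and no pooled strata.

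Let $f(D_g)=S_gE[Y_{g,F_g-1+\ell}-Y_{g,F_g-1}\mid D_g]$ if $F_g-1+\ell\le T$, and $f(D_g)=0$ otherwise. The function $f$ is essentially bounded. For a switcher of $c$, $\tau_g=f(D_g)-S_g\gamma_c$, and $S_g\gamma_c$ is constant within cohorts. Let $f_k$ be the conditional expectation of $f$ given the partition $\mathcal Q_k$, under the law of $D_g$. For each fixed $k$, the regressors eventually span $f_k(D_g)$. Hence, almost surely,
\[
\limsup\frac HG\le\lim\frac1G\sum_{g\le G}\big(f(D_g)-f_k(D_g)\big)^2=E\big[(f(D_1)-f_k(D_1))^2\big],
\]
where the last expectation is unconditional. It tends to 0 as $k\to\infty$, by martingale convergence. Thus $H/V\to0$, and Theorem \ref{thm:length} concludes. \qed

\subsection{Proof of Proposition \ref{prop:min}}

We have $\hV(\emptyset)\le\sum_ie_i^2$. By Lemmas \ref{lem:weights} and \ref{lem:pi}, $\sum_i\Var(e_i)\le CB$.

Next, a stratum has at most $\ell$ comparisons with $m_c=1$. Indeed, if $(d,t)$ and $(d,t')$ are comparisons with $t'\ge t+\ell$, then $(d,t)$ has among its controls both a switcher of $(d,t')$ and the group in fold 0. By the Cauchy--Schwarz inequality,
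\[
\sum_i(\#\Gamma_i)^2\le2N+\sum_d\Big(\sum_{c\in d:\,m_c=1}|n_c|\Big)^2\le(2+\ell)B.
\]
Together with \eqref{eq:Ee} and $B\le MV$, this proves the first claim.

Under the conditions of Theorem \ref{thm:length}, $L\to0$ and $J\eta\to0$. Lemma \ref{lem:lower} then gives $\hV(\emptyset)\ge(1-o_P(1))V$, and Theorem \ref{thm:length} gives the same bound for $\hV^*$. The second claim follows from asymptotic normality. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

By Lemma \ref{lem:weights} and Lindeberg's theorem, (a) implies (b). By Theorem \ref{thm:length}, (a) implies (c), and (c) clearly implies (d). It remains to show that (b) and (d) both fail if (a) does. Suppose then that $h\ge h_0>0$ along a subsequence, to which we restrict attention. Off the subsequence, let the outcomes be independent standard normal variables.

\paragraph{A few groups determine a large part of the estimate.} Let $K=\lceil2/h_0\rceil$, and take a stratum $d$ with $A_d=hB$. Let $\mathcal H=\{c\in d:m_c\le K\}$. Since $\sum_cm_cw_c^2\le B$, the other comparisons of $d$ satisfy $\sum w_c^2\le B/K\le h_0B/2$. Hence
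\[
A:=1+\sum_{c\in\mathcal H}w_c^2\ge h_0B/2.
\]
Take the array of Lemma \ref{lem:arrays} for this $\mathcal H$ and for $\mathcal G$ equal to any single switcher. Divide it by $\sqrt A$, and call the result $\mu$. Then $\|\mu_g\|\le1$ for all $g$. The control sets of a stratum are nested, so $\mu_g\ne0$ for at most $K+1$ groups. Under any law with means $s\mu_g$, Lemma \ref{lem:arrays} gives $\delta_\ell=s\bar\delta$, where
\begin{equation}\label{eq:shift}
N\bar\delta=\sum_g\lambda_g'\mu_g\ge\sqrt A\ge\sqrt{h_0B/2}.
\end{equation}
The equality holds because $\DID_\ell$ is unbiased. Below, the $\zeta_g$ are independent $\mathcal N(0,I_T)$ vectors.

\paragraph{(b) fails.} By \eqref{eq:shift}, some group $g^*$ has $\|\lambda_{g^*}\|^2\ge h_0B/(2(K+1)^2)$. Let
\[
Y_g=\zeta_g+\ind{g=g^*}\,\xi\,\lambda_{g^*}/\|\lambda_{g^*}\|,
\]
where $\xi$ is an independent symmetric random sign. This sequence is regular, and $V\le8B$. The standardized estimator has characteristic function $\cos(at)e^{-(1-a^2)t^2/2}$, where $a=\|\lambda_{g^*}\|/\sqrt V$ is at most 1 and bounded away from 0. Every limit of these functions has a zero, so no limit law is normal.

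\paragraph{(d) fails.} Let $\CI$ be a valid sequence of intervals, and let $P_0$ be the law with $Y_g=\zeta_g$. Under $P_0$, all effects are zero and $V\le4B$. Fix $s>0$ and $\epsilon\in(0,1)$, and let $P_1$ be the law with
\[
Y_g=\zeta_g+s\,\xi_g\,\mu_g,
\]
where the $\xi_g$ are independent of each other and of the $\zeta_g$, and equal $1/\epsilon$ with probability $\epsilon$ and 0 otherwise. The laws $P_1$ form a regular sequence, with means $s\mu_g$ and $\delta_\ell=s\bar\delta$.

At most $K+1$ groups are perturbed, so $P_1(\cdot)\ge(1-\epsilon)^{K+1}P_0(\cdot)$ for events determined by the outcomes. Validity under $P_1$ then gives $\limsup P_0[s\bar\delta\notin\CI]\le\alpha(1-\epsilon)^{-K-1}$. As $\bar\delta$ does not depend on $\epsilon$, we can let $\epsilon\to0$. Validity under $P_0$ gives $\limsup P_0[0\notin\CI]\le\alpha$. Combining the two bounds with \eqref{eq:shift},
\[
\liminf P_0\Big[\text{length}(\CI)\ge s\sqrt{h_0/8}\ \sqrt V/N\Big]\ge1-2\alpha>0.
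\]
This holds for every $s$, so the length is not $O_P(\sqrt V/N)$ under $P_0$. \qed

\end{document}
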